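\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Forb}{\operatorname{Forb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hG}{\hat G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\side}[1]{G\langle #1\rangle}

\title{Minor-Universal Graphs for Finite Excluded Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
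\maketitle

\begin{abstract}
We study countable graphs under the minor relation and construct a countable set of graphs such that every countable graph is a minor of a member of this set with the same finite minors. The proof transfers the decomposition into unbounded sums, which Beckmann, Goldstern and Preining \cite{BGP} used for closed linear orderings, to the ends of a graph. It follows that every class of countable graphs defined by excluding finite connected minors has a minor-universal element. This solves a problem of Georgakopoulos which goes back to Diestel and K\"uhn.
\end{abstract}

\section{Introduction}

Is there a largest countable graph without a $K_n$ minor? For a set $\cF$ of graphs let $\Forb(\cF)$ be the class of countable graphs with no minor in $\cF$. A member of a class is \emph{universal} if all members are minors of it. Diestel and K\"uhn \cite{DK} constructed a universal planar graph and asked which other minor-closed classes have a universal element. Georgakopoulos \cite{Geo} settled the cases $\cF=\{K_5\}$ and $\cF=\{K_{3,3}\}$. He posed the problem whether $\Forb(\cF)$ has a universal element for every finite set $\cF$ of finite connected graphs. To our knowledge this was open already for $K_6$. In Section~\ref{sec:univ} we obtain a positive answer from our main result.

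\begin{theorem}\label{main}
There is a countable set $\cU$ of countable graphs such that every countable graph $G$ is a minor of a graph in $\cU$ which has the same finite minors as $G$.
\end{theorem}

The method comes from the work of Beckmann, Goldstern and Preining \cite{BGP}, who build on Laver \cite{Laver}. Near a limit point, a countable closed ordering is an infinite sum of smaller orderings. By well-quasi-ordering, almost every summand embeds into infinitely many later ones. Such an \emph{unbounded sum} is determined by the downward closure of its summands, which allows one to count these sums, and the whole ordering is a finite sum of them.

We do the same for graphs, with ends as limit points. The argument in \cite{BGP} needs better-quasi-ordering, which is an open problem for graph minors (see \cite{GeoB}). We avoid it by comparing summands only through their finite minors. Most of the work concerns thick ends, where the summands are glued along larger and larger sets.

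Some further ideas are borrowed. Bowler et al.\ \cite{Ext} used the Graph Minor Theorem to make thin ends self-similar, and we follow them in building minors by moving between rays. Lemmas~\ref{frame} and~\ref{sections} are modelled on the linked vortices of Robertson and Seymour \cite{GM17}. Our points are the tangles of \cite{Tangles}, and the recursive filling in Section~\ref{sec:univ} resembles the construction in \cite{DK}.

\subsection{Basic concepts}

We follow \cite{Diestel}, Chapters 8 and 12. All graphs are simple and countable.

\begin{definition}
A \emph{rooted graph} is a graph with a finite sequence of vertices, its \emph{roots}. A \emph{model} of $G$ in $H$ assigns to the vertices of $G$ disjoint connected, possibly infinite, \emph{branch sets} in $H$. Adjacent vertices get adjacent sets, and the set of the $i$th root of $G$ contains the $i$th root of $H$. If there is a model, $G$ is a \emph{minor} of $H$, written $G\preceq H$. The set of finite minors of $G$ is its \emph{age}, $\age(G)$.
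\end{definition}

We often use the following observation. Suppose that graphs $P_i$ with distinct roots are glued along their roots to some graph. If each $P_i$ is replaced by a graph with distinct roots whose age is contained in $\age(P_i)$, then the age of the whole graph does not grow.

\begin{theorem}[{\cite{GM23}, a special case of (1.7)}]
For every $n$, the finite graphs with $n$ roots are well-quasi-ordered by $\preceq$.
\end{theorem}

\begin{lemma}\label{wqo}
Fix the number of roots.
\begin{enumerate}
\item[(a)] There are only countably many minor-closed sets of finite rooted graphs, and there is no infinite strictly decreasing sequence of them.
\item[(b)] Given rooted graphs $W_0,W_1,\dots$, let $\cW$ be the set of their \emph{recurrent} minors, the finite minors of infinitely many $W_i$. Then $\age(W_i)\subseteq\cW$ for almost all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
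A minor-closed set is determined by the finitely many minimal graphs outside it, and a strictly decreasing sequence of such sets yields a bad sequence of graphs. For (b) consider the sets $\bigcup_{j\ge i}\age(W_j)$.
\end{proof}

A \emph{neighbourhood} of an end $\eps$ is a component of $G-X$, with $X$ finite, in which $\eps$ lives. A sequence of sets \emph{converges} to $\eps$ if each neighbourhood contains almost all of them. An end is \emph{thick} if it contains arbitrarily many disjoint rays, and \emph{thin} otherwise.

\begin{fact}\label{ends}
Let $\eps$ be an end of $G$, and let $G'\subseteq G$.
\begin{enumerate}
\item[(a)] If infinitely many vertices dominate $\eps$, then $K_{\aleph_0}\preceq G$.
\item[(b)] (Menger) Let $\eps$ be undominated and $A$ finite. There are disjoint $\eps$-rays in $G'$ that meet $A$ just in their first vertices, and a separator, consisting of one vertex of each, that meets every $\eps$-ray of $G'$ starting in $A$. The first vertices can be chosen to include those of any given disjoint rays of this kind. Given two such separators, the earlier vertices on the rays form another one, and so do the later ones. The same holds for paths between two finite sets.
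\item[(c)] (\cite{Trees}, Lemma 4.3) Take two sets of $m$ disjoint rays, all equivalent in $G'$, and a finite set $X$. Then $G'$ has $m$ disjoint rays that begin with initial segments of the first set, avoid $X$ afterwards, and end with tails of the second set.
\item[(d)] (Halin) A thick end contains a subdivided hexagonal quarter grid.
\end{enumerate}
\end{fact}

A tree-decomposition has \emph{finite adhesion} if its adhesion sets are finite and their sizes have finite limit inferior along every ray of the tree. A graph $H$ is \emph{nearly planar} if $H-X=H_0\cup H_1$ for a finite set $X$, as follows. The graph $H_0$ is drawn in a closed disc and meets the boundary circle exactly in $Z=V(H_0\cap H_1)$. The graph $H_1$ has a linear decomposition into \emph{bags} $\beta(z)\ni z$ of bounded size, indexed by $Z$ in its order along the circle.

\begin{theorem}[\cite{DT}, refining \cite{RST}]\label{structure}
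A graph without a $K_{\aleph_0}$ minor has a tree-decomposition of finite adhesion whose torsos are nearly planar.
\end{theorem}

\section{Unbounded sums of rooted graphs}

\begin{definition}
A \emph{pattern} is a graph $\Gamma$ with distinct roots and countably many \emph{slots}. A slot is a finite sequence of distinct vertices together with a \emph{type}, the age of some graph with that many distinct roots. A \emph{filling} of $\Gamma$ glues to each slot a graph with distinct roots whose age is contained in the type. We let $\age(\Gamma)$ be the union of the ages of all fillings.

A pattern is \emph{numbered} if each slot carries a natural number. A numbered pattern $\Omega$ \emph{absorbs} $\Gamma$ if for every numbering of $\Gamma$ there are a model of $\Gamma$ in $\Omega$ and an injection from the slots of $\Gamma$ to those of $\Omega$, such that types and numbers are preserved and the branch set of the $i$th vertex of a slot contains the $i$th vertex of its image.
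\end{definition}

In this case every filling of $\Gamma$ is a minor of a filling of $\Omega$. By Lemma~\ref{wqo} there are only countably many types.

\begin{definition}
A \emph{side} of $G$ is a set $U$ of vertices whose set $N(U)$ of outside neighbours is finite. The graph $\side U$ consists of $U$, the roots $N(U)$, and all edges with an end in $U$. A \emph{point} of $G$ is the set of all sides in some free ultrafilter on $V(G)$.
\end{definition}

For each side $U$, a point contains either $U$ or $V(G)\setminus(U\cup N(U))$. So distinct points have disjoint non-adjacent members. A point which contains a component of $G-X$ for every finite $X$ is generated by the neighbourhoods of an end, and we identify it with this end.

\begin{definition}
A \emph{chart} at a point $p$ consists of a side $U\in p$, disjoint non-adjacent sides $U_i\subseteq U$ called \emph{pieces}, a numbered pattern $\Omega$, and disjoint \emph{tracks} in $\side U$. One track starts at each root, and it is either a single vertex or a ray of the end $p$. We require:
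\begin{enumerate}
\item[(C1)] $\Omega$ absorbs the pattern $\side U-\bigcup_iU_i$, whose slots are the sets $N(U_i)$ with types $\age(\side{U_i})$.
\item[(C2)] Every point $q\ne p$ that contains $U$ contains a piece.
\item[(C3)] For every $V\in p$ with $V\subseteq U$ the tracks have finite initial segments, ending in $V\cup N(V)$, with the following property. Delete from $\side V$ the set $N(V)$ and these segments, but keep their last vertices as roots. Then the age of the resulting graph contains $\age(\Omega)$.
\end{enumerate}
\end{definition}

Thus $\Omega$ can take in the whole of $U$, while its finite minors can be found arbitrarily close to $p$.

\begin{theorem}\label{local}
There is a countable set $\cO$ of numbered patterns with the following property. If $K_{\aleph_0}\npreceq G$, then every point of $G$ has a chart with $\Omega\in\cO$, whose side $U$ avoids any given finite set.
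\end{theorem}

The rest of this section proves the theorem. We fix $G$, and for an end $\eps$ we write $D$ for the finite set of vertices dominating it.

\begin{notation}
An \emph{$(m,n)$-block} is a graph whose roots are $|D|$ \emph{apices}, $m$ \emph{inputs} and $n$ \emph{outputs}. The roots are distinct, except that an input may also be an output. The \emph{sum} of two blocks identifies their apices, and the outputs of the first with the inputs of the second. The roots of an infinite sum are the apices and the first inputs. We picture a sum as running upwards along \emph{strands}.
\end{notation}

\begin{lemma}\label{easy}
Theorem~\ref{local} holds for all points other than thick ends.
\end{lemma}

\begin{proof}
Suppose that $p$ contains no component of $G-X$, where $X$ is finite and contains the given set. For some $X'\subseteq X$, the union of the components with neighbourhood $X'$ lies in $p$. Among the unions of such components that lie in $p$ choose $U$ with $\age(\side U)$ minimal. The only piece is $U$, and the tracks are trivial. Let $\Omega$ consist of $X'$ with one slot of type $\age(\side U)$ for each number. Each $V\in p$ contains a union $U'\in p$ of components of $U$. Then $\side{U'}$ has the same age as $\side U$, even after finitely many components are removed. This gives (C3).

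Now let $p=\eps$ be a thin end, with at most $n$ disjoint rays and $n$ minimal. By Fact~\ref{ends}(b) in $G-D$ there are neighbourhoods $C_0\supseteq C_1\supseteq\cdots$ converging to $\eps$, with $N(C_i)=D\cup S_i$, $|S_i|=n$ and $S_{i+1}\subseteq C_i$, and $n$ disjoint $\eps$-rays from $S_0$. Each ray meets each $S_i$ once. The edges with an end in $C_i$ and none in $C_{i+1}$ form an $(n,n)$-block $W_i$, whose inputs and outputs we order by the rays. Let $\cW$ be the set of recurrent minors. Choose a large $j$ with $\age(W_i)\subseteq\cW$ for all $i\ge j$, and put $U=C_j$. The pieces are the sets $V(W_i)$, $i\ge j$, without $D$ and the rays. The tracks are the vertices of $D$ and the rays from $S_j$.

Consider all finite $(n,n)$-blocks with at most one numbered slot whose age, as a pattern, lies in $\cW$, and which contain disjoint paths from each input to the corresponding output. Let $\Omega$ be an infinite sum in which each of them occurs infinitely often. The paths allow us to skip summands, so (C1) holds. Any finitely many members of $\cW$ can be found, in a given order, in arbitrarily late $W_i$, so (C3) holds. The pieces converge to $\eps$, so (C2) holds.

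In both cases $\Omega$ depends only on some integers and one minor-closed set. By Lemma~\ref{wqo} there are countably many possibilities.
\end{proof}

\subsection{The shape of a thick end}

From now on $\eps$ is thick. It is an undominated end of $G_1=G-D$.

\begin{notation}
A \emph{cell} is a union of components of $G_1-N$ which all have neighbourhood $N$, where $N$ consists of one, two or three \emph{corners}. We will replace certain cells by single vertices adjacent to their corners. These vertices are \emph{nodes}; all others, including the corners, are \emph{ordinary}. To each ordinary vertex we attach one further node of degree one, which stands for its edges to $D$. For a node $x$ let $[x]$ be the subgraph of $G$ it stands for, including its corners, $D$, and its edges to $D$. For a subgraph $A$, we get $[A]$ by adding $D$ and substituting $[x]$ for each node $x$ that has all its edges in $A$.
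\end{notation}

Two paths which are disjoint on ordinary vertices cannot pass through the same node. So Fact~\ref{ends}(b) holds with separators of ordinary vertices.

We will draw a graph $B$ in the strip $[0,1]\times[0,\infty)$ or the cylinder $S^1\times[0,\infty)$. \emph{Line $n$} is the set of points of height $n$. A \emph{family} is a finite sequence of disjoint $\eps$-rays which start on one line, listed from left to right, and have no other vertex of $B$ on or below this line. A ray is \emph{flat} if it lies in $B$ and avoids the vertical sides of the strip.

\begin{lemma}\label{drawing}
From some induced subgraph of $G_1$ that contains a neighbourhood of $\eps$ we can obtain, by introducing nodes, a graph $\hG$ with an induced subgraph $B$ that is drawn in the strip or the cylinder as follows.
\begin{enumerate}
\item[(1)] Line $n$ meets the drawing in a finite set $S_n$ of ordinary vertices. Vertices of $B$ converge to $\eps$ if and only if their heights tend to infinity.
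\item[(2)] The corners of each node of $B$ start disjoint $\eps$-rays in $G_1$.
\item[(3)] In the cylinder, $\hG=B$, and above each line some cycle winds around.
\item[(4)] In the strip, $\hG-B$ consists of a \emph{left} and a \emph{right vortex}, with no edges between them. Their neighbours in $B$ lie on the left and the right side, respectively. For some constant $c$, every family has at most $c$ rays that are not flat.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The torso.} Let $V_3$ be the set of vertices of $G_1$ which no two other vertices separate from $\eps$. By Menger's theorem any three or fewer of them start disjoint $\eps$-rays; this will give (2). A component of $G_1-V_3$ with three neighbours would contain a vertex with a fan to them, and that vertex would be in $V_3$. So each component has at most two neighbours, and for a similar reason $\eps$ lives in none. Replacing the components with two neighbours by edges gives a minor of $G_1$ on $V_3$. Apply Theorem~\ref{structure} to it.

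Orient the edges of the tree towards $\eps$. Along a directed ray, every $\eps$-ray would meet almost all adhesion sets, which is impossible as $\eps$ is thick. So the tree has a sink, and every $\eps$-ray meets its part $V_0$ infinitely often. Let $H$ be the graph on $V_0$ in which two vertices are adjacent if $G_1$ joins them by a path with no inner vertex in $V_0$. It is a subgraph of the torso, so $H-X=H_0\cup H_1$ as above, with bags of size at most $w$. The neighbourhood of each component of $G_1-V_0$ is a finite clique of $H$. Hence $\eps$ is also a thick undominated end of $H$.

\emph{Few rays reach $Z$.} We claim:
\begin{quote}
$(*)$ Let $Y$ be a finite tree in $H_0$, and take disjoint $\eps$-rays in $H-X$ that meet $Y$ just in their first vertices. With at most $2w+2$ exceptions, all later vertices of such a ray lie in $H_0-Z$ and have no neighbour in $Z\setminus Y$.
\end{quote}
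If an exceptional ray starts with an edge of $H_0$, follow it to its first offending vertex and, if necessary, add an edge to $Z\setminus Y$. These arcs and $Y$ divide the disc into faces. Each face is bounded by part of $Y$, at most two arcs and at most one segment of the circle. The boundary vertices of a face, together with the two bags at the ends of its segment, separate the face and the bags along the segment from the rest of $H-X$. The end $\eps$ lives in one of these parts. Every exceptional ray, other than the two bounding that face, must meet one of the two bags. This proves $(*)$.

\emph{Some $\eps$-ray lies in $H_0-Z$.} Let $m=9w+9$. In $H-X$ take $m$ disjoint $\eps$-rays and $m$ disjoint finite connected subgraphs that meet all these rays. Let $F$ be the union of these subgraphs and long initial segments of the rays. If $F\subseteq H_0$, put $Y=F$. Otherwise choose a finite set $Z'$ with $Z\cap V(F)\subseteq Z'\subseteq Z$ whose bags cover $F\cap H_1$. The components of $(F\cap H_0)\cup Z'$ induce a non-crossing partition of $Z'$. Triangulate the polygon on $Z'$ so that every class is connected, and assign to each triangle the three bags and the three components of its corners. This gives a tree-decomposition of $F$ over the dual tree. (If $|Z'|<3$, use a single part.)

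The unions of one segment and one connected subgraph intersect pairwise, so one part meets them all. It then meets all $m$ segments or all $m$ subgraphs, and one of its components $Y$ meets at least $2w+3$ of them. In either case, fewer than $2w+3$ vertices cannot separate $Y$ from $\eps$. Menger's theorem and $(*)$ give an $\eps$-ray $R$ in $H_0-Z$.

\emph{The cells.} Let $C_0$ be the component of $H_0-Z$ containing $R$, and call its edges to $Z$ \emph{legs}. Choose a new finite connected $Y\subseteq C_0$ such that four disjoint $\eps$-rays of $H-X$ start in $Y$, such that $Y$ has a leg if $C_0$ has one, and such that the component $C$ of $C_0-Y$ containing a tail of $R$ has no neighbour in $X$. View the drawing in the sphere. The \emph{inside} of a triangle of $C$ consists of the vertices of $C$ which it separates from $Y$ in the drawing. The triangle separates its inside from the rest of $H$, and by the four rays also from $\eps$.

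A vertex $v$ lies inside only finitely many triangles. Indeed, each of them meets a fixed $v$--$Y$ path and has one vertex on each of three fixed $\eps$-rays from $v$. Infinitely many would yield a vertex dominating $\eps$. So we may delete the insides of the maximal triangles from $C$, and obtain a graph $C^*$ in which all insides are empty. Consider the components of $G_1-C^*$ that are adjacent to $C^*$, contain no vertex of $V_0\setminus C$, and hence have a clique of at most three vertices as their neighbourhood. Group them into cells according to their neighbourhoods. The nodes can be drawn next to the vertex or edge, or inside the triangle. Let $P$ be the plane graph obtained from $C_0$ by deleting the insides and adding the nodes.

\emph{The lines.} Choose finite connected sets $Y\subseteq Y_0\subseteq Y_1\subseteq\cdots$ exhausting $P$, and minimal finite sets $S_n$ disjoint from $Y_n$ that separate $Y_n$ in $P$ from the end of $R$. Let $Y_{n+1}$ contain $S_n$ and a connected set beyond $S_n$ that is adjacent to all of $S_n$. No $S_n$ contains a node, since the neighbours of a node form a clique in $P$. Shrink the outside of the disc to a point $z^*$. Each vertex of $S_n$ has neighbours both in the near component, containing $Y_n$, and in the far one. So in every large finite subgraph of $P$ with its legs, a simple closed curve separates these components and meets the graph exactly in $S_n$, and in $z^*$ if the far component has a leg.

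If the far components have legs for all $n$, all curves pass through $z^*$. Otherwise discard finitely many levels, so that there are no legs. It may be that beyond every $S_n$ some cycle separates $S_n$ from the later curves. If not, discard further levels so that there is no such cycle. Then each large finite subgraph has a face that meets each of its curves in one segment, and we lead the curves through a new point $z^*$ in this face.

For each finite subgraph there are finitely many combinatorially different choices. By compactness they can be made consistently, and $P$ can be redrawn with all the curves. If they pass through $z^*$, we cut the sphere open there and get the strip; otherwise we get the cylinder. Let $B$ be the part of $P$ from the first line upwards, without those edges of $H$ that are not in $G$. In the cylinder these edges can be replaced by paths through nodes, so (3) holds.

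The ends of any interval of legs can be separated in $H-X-C_0$ from the ends of the other legs by $2w+2$ vertices. For paths in $H_0-C_0$ cannot cross legs, and at most $2w$ vertices lie in bags both inside and outside an interval of $Z$. Applied to the legs above line $n$, this gives (1). Applied to the legs that end on the left side, and to those that end on the right, it gives a finite set which we delete together with $X$. After discarding more levels, no vertex of $B$ is adjacent in $H$ to a deleted vertex or to $Y$, and by thickness none has legs to both sides. The remaining components of $G_1-C_0$ that are adjacent to $B$ and are not in cells now attach only to vertices with left legs or only to vertices with right legs. They form the two vortices. We move each vertex that has a leg along it to the side; in $S_n$ this can only concern the outermost vertices. Finally, the bound in (4) is $(*)$ for a tree in $C_0$ that joins the first vertices of the family below their line.
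\end{proof}

We regard $[x]$, for a node $x$ of $B$, as a block without inputs. Its outputs are the corners in clockwise order, starting anywhere. Fix decreasing neighbourhoods $O_n$ of $\eps$ in $\hG$ that converge to $\eps$. We now define a number $k$ and a set $\Lambda$ of recurrent minors of cells.

In the cylinder, let $k=0$, and let $\Lambda$ be the set of finite minors of the $[x]$ with $x\in O_n$. By Lemma~\ref{wqo} this does not depend on $n$, for large $n$.

In the strip, a flat ray of a family separates its left from its right above the starting line, where each vortex counts to its own side. Two disjoint flat rays are therefore joined by infinitely many disjoint paths through the region between them. By (4) and Fact~\ref{ends}(d) there is a quarter grid of flat rays. Its columns, its diagonal and its rows give disjoint flat rays
\[ R_1,\ R_2,\ \dots,\ T,\ \dots,\ R'_2,\ R'_1 \]
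in this order from left to right. We may assume that $T$ starts on line $0$ and stays above it. Comparing with $R_1$, we see that all $\eps$-rays left of $T$ are equivalent within the part of $\hG$ left of $T$.

A \emph{left family} is a family of more than $c+3$ rays left of $T$. Any of its rays that starts to the right of a flat one is flat. So its last three rays are flat, and the others lie to their left. An \emph{$n$-variant} of a left family $\cN$ is a left family obtained by replacing tails that lie in $O_n$ by other such tails. Let $\Lambda(\cN,n)$ consist of the finite minors of those $[x]$ for which $x\in O_n$ lies to the right of some $n$-variant of $\cN$, but not to the right of $T$. These sets decrease, so they have an eventual value $\Lambda(\cN)$. Let $\Lambda_a$ be the union of the $\Lambda(\cN)$ over all left families of $a$ rays. Omitting the first ray shows $\Lambda_{a+1}\subseteq\Lambda_a$. Define $\Lambda'_a$ in the same way on the right. By Lemma~\ref{wqo} we can fix $k>c+4$ such that both sequences are constant for $a\ge k-1$. We put $\Lambda=\Lambda_{k-1}\cup\Lambda'_{k-1}$.

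For the last ray $L$ of a left family, let $W(L)$ consist of the family and everything to the left of $L$ above the starting line.

\begin{lemma}\label{frame}
In the strip there is a left family $\cL$ of $k$ rays, whose last ray $L$ has tails of all $R_j$ with $j>k$ on its right, and there are sets $J_0,J_1,\dots$ of $k$ ordinary vertices, such that:
\begin{enumerate}
\item[(a)] $J_i$ separates the first vertices of $\cL$ from $\eps$ in $W(L)$. The sets $J_i$, and the components $C_i$ of $W(L)-J_i$ containing the tails of $\cL$, converge to $\eps$.
\item[(b)] The vertex $v_i\in J_i\cap L$ is joined to $T$ by a path that runs to the right of $L$, except for $v_i$ and possibly the next node. These paths converge to $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with tails of $R_1,\dots,R_k$. At step $i$ we have a family with last ray $L$, whose initial segments up to $J_{i-1}$ are frozen. Take a finite connected $K\subseteq O_i$, far from the frozen segments, which contains some $S_n$. Fix a vertex $t\in K\cap T$. Among all families in $W(L)$ that extend the frozen segments choose one, with last ray $\tilde L$, for which the component of $t$ in $K-\tilde L$ is maximal. Let $v\in\tilde L$ be adjacent in $K$ to this component. Let $v_i=v$ if $v$ is ordinary. If $v$ is a node, it has degree two in $W(\tilde L)$, and we let $v_i$ be its predecessor.

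Suppose that $W(\tilde L)-v_i$ contains $k$ disjoint $\eps$-rays from the first vertices. They pass through $J_{i-1}$, so we may let them extend the frozen segments. They avoid $v$, contrary to maximality. Hence $v_i$ lies in a separator $J_i$ of size $k$. By Fact~\ref{ends}(b) we may assume that $J_i$ nowhere precedes $J_{i-1}$. Freeze the new family up to $J_i$.

The frozen parts of the last rays form an $\eps$-ray $L$, and all $J_i$ are separators in $W(L)$. We check that the other frozen parts also form $\eps$-rays. At most $k$ vertices lie in infinitely many $J_i$. Let $O$ be a neighbourhood of $\eps$ far from these and from the first vertices, and suppose that the frozen part of one ray never reaches $N(O)$. For infinitely many $i$, this ray first meets $N(O)$ after step $i$ in the same vertex $x$. For large $i$ it does not meet $L$ up to $x$, because the part of $L$ outside $O$ is frozen. So $x\in W(L)$. A path from $x$ through $O$ to $L$, stopped at its first vertex on $L$, lies in $W(L)$. For large $i$ it avoids $J_i$ and ends before $v_i$. Then $J_i$ was not a separator at step $i$, a contradiction.

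So we obtain a family $\cL$, and the $J_i$ converge to $\eps$. The same paths show that $C_i$ avoids $N(O)$ for large $i$, which proves (a). The sets $K$ give (b).
\end{proof}

\begin{notation}
In the strip we choose $\cL',L',J'_i,v'_i$ symmetrically on the right. After thinning out, $J_{i+1}\cup C_{i+1}\subseteq C_i$, likewise on the right, and there are disjoint paths $Q_i$ from $v_i$ to $v'_i$ between $L$ and $L'$ that converge to $\eps$. When a path serves as the boundary of a region, we move it slightly off its nodes, so that each node lies with all its edges on one side.

The \emph{cut} $\partial_i$ lists $J_i$, the inner ordinary vertices of $Q_i$, and $J'_i$. Let $W_i$ consist of the edges of $W(L)$ with an end in $C_i$ and none in $C_{i+1}$. Define $W'_i$ likewise, and let $M_i$ be the part of $B$ in the closed disc bounded by $L,Q_i,L',Q_{i+1}$. The \emph{section} $E_i=[W_i\cup M_i\cup W'_i]$ is a block from $\partial_i$ to $\partial_{i+1}$, with \emph{parts} $[W_i]$, $[M_i]$, $[W'_i]$. A node of $L$ with an edge on the right belongs to $M_i$, and leaves a vertex of degree two in $[W_i]$. Let $\cW$ and $\cW'$ be the sets of recurrent minors of the $(k,k)$-blocks $[W_i]$ and $[W'_i]$.

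In the cylinder $\partial_i$ is $S_i$ in cyclic order, and $E_i$ lies between lines $i$ and $i+1$. For large $i$ two disjoint paths divide it into two discs, which are its parts.
\end{notation}

\subsection{Words}

\begin{definition}
Consider blocks with at least $2k$ inputs and outputs. The first $k$ and the last $k$ strands form the \emph{core}, and the others are \emph{free}. A \emph{basic block} does one of the following, and continues all other strands by edges:
\begin{enumerate}
\item[(i)] it starts or ends a free strand;
\item[(ii)] it adds a \emph{rung} between strands $i$ and $i+1$ out of $n$, where $k\le i\le n-k$, or, if $k=0$, between the last and the first strand;
\item[(iii)] it inserts a block from $\Lambda$, whose outputs become consecutive free strands;
\item[(iv)] it applies a block from $\cW$ to the first $k$ strands, or one from $\cW'$ to the last $k$.
\end{enumerate}
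A \emph{word} is a finite sum of basic blocks, and $\cK$ is the set of minors of words. Blocks of kinds (i) and (ii) are called \emph{wiring}.

A $(0,p)$-block, to be inserted among the free strands, or a $(k,k+p)$-block, to be applied to one half of the core, is \emph{admissible} if its age lies in $\cK$ however many other strands are added as edges.
\end{definition}

The set $\cK$ depends only on $|D|$, $k$, $\Lambda$, $\cW$ and $\cW'$. By Lemma~\ref{wqo} there are countably many possibilities for it.

\begin{lemma}\label{sweep}
Let a finite graph be drawn in a rectangle, with inputs at the bottom and outputs at the top. If $k=0$ we also allow an annulus. Replace some non-adjacent inner vertices by blocks without inputs, whose outputs are their neighbours in clockwise order. The result is a minor of a finite sum of these blocks and wiring on free strands.
\end{lemma}

\begin{proof}
Make the drawing piecewise linear and generic. Bend the edges at each replaced vertex so that they leave it upwards, in the order of the outputs. Now sweep a horizontal line upwards, and let its intersections with the drawing be the strands. A replaced vertex is an insertion of its block. Every other vertex, and every local extremum of an edge, is obtained from wiring by contracting rungs. In an annulus, the rung between the last and the first strand moves a strand from one end of the list to the other.
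\end{proof}

We regard a disc part as a block whose outputs are its boundary vertices in clockwise order. To $[W_i]$ we add a pendant edge at each ordinary vertex of $L\cap W_i$. The ends of these edges, from $v_{i+1}$ down to $v_i$, are further outputs. We treat $[W'_i]$ symmetrically.

\begin{lemma}\label{sections}
For all large $i$, the parts of $E_i$ are admissible, and $E_i$ is a minor of a finite sum of its parts and wiring. In particular $\age(E_i)\subseteq\cK$.
\end{lemma}

\begin{proof}
For the second claim apply $[W_i]$ and $[W'_i]$, if present, and then use Lemma~\ref{sweep} with one replaced vertex for each disc.

In the strip let $\cL^-$ be $\cL$ without $L$, and choose $n$ with $\Lambda(\cL^-,n)=\Lambda(\cL^-)$. This set is contained in $\Lambda$. Let $i$ be so large that $\age([W_i])\subseteq\cW$ and everything beyond $\partial_i$ lies in $O_n$, and similarly on the right. Then every node $x$ of a disc has $\age([x])\subseteq\Lambda$. In the cylinder this holds as well for large $i$. So the discs are admissible by Lemma~\ref{sweep}.

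It remains to treat $[W_i]$. Let $F\subseteq W_i$ be finite. We may assume that it contains the segments of $\cL$ and, with each node, all its edges in $W_i$. Any $k$ disjoint $J_i$--$J_{i+1}$ paths in $F$ define an $n$-variant of $\cL$. Its last ray $\tilde L$ passes through $v_i$ and $v_{i+1}$. Choose the paths so that $F'=F\cap W(\tilde L)$ is minimal, and let $\pi$ be the permutation they induce. Let $x_0=v_i,\dots,x_m=v_{i+1}$ be the ordinary vertices of $\tilde L$ in $F$.

If $k$ disjoint paths in $F'$ avoided $x_t$, then $x_t$ would lie to the right of the new last ray, contrary to minimality. So each $x_t$ lies in a $J_i$--$J_{i+1}$ separator of $F'$ of size $k$. For $t<m$ take the earliest such separator, and for $t=m$ take $J_{i+1}$. By Fact~\ref{ends}(b) they are nested. They write $[F']$ as a sum of $(k,k)$-blocks $A_1,\dots,A_m$ and the permutation $\pi$.

Contracting the paths shows that $\pi$, and each $A_t$ followed by $\pi$, are minors of $[W_i]$. As $\pi^{-1}$ is a power of $\pi$, every finite subgraph of $[F']$ is a minor of a sum of blocks of kind (iv). Whenever the $k$th strand is at some $x_t$, start a new free strand next to it and join the two by a rung. In the end there are free strands for $x_m,\dots,x_0$, in this order.

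The rest of $F$, with the nodes of $\tilde L$ that have an edge outside $F'$, is drawn between $\tilde L$ and $L$. Its nodes lie to the right of an $n$-variant of $\cL^-$, so their finite minors are in $\Lambda$. Turn this region by a right angle, so that $\tilde L$ is at the bottom and $L$ at the top, and apply Lemma~\ref{sweep}.
\end{proof}

We now prove the converse: words can be found in $G$, arbitrarily far out.

\begin{definition}
A \emph{position} is a finite sequence of disjoint $\eps$-rays in $\hG$ with ordinary first vertices. In the cylinder it is \emph{good} if its rays are in cyclic order from left to right. In the strip it is good if it consists of tails of $\cL$, then rays between $L$ and $L'$ from left to right, then tails of $\cL'$.

A finite $(m,n)$-block is \emph{realizable} if the following holds for every good position of length $m$ and every neighbourhood $O$ of $\eps$. There are a good position of length $n$ and a finite model of the block, with apices at $D$, inputs at the first vertices of the old rays, and outputs at the first vertices of the new rays. The new rays meet the model only in these vertices, and everything lies in the union of $D$, $O$ and the old rays.
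\end{definition}

Here a node $x$ is used either as the graph $[x]$ or, by contracting a component of its cell, as a single vertex. So these are models in $G$.

\begin{lemma}\label{realize}
Every member of $\cK$ is realizable.
\end{lemma}

\begin{proof}
Realizability is preserved by sums and minors, so we consider basic blocks. A block from $\cW$ is a minor of arbitrarily late $[W_i]$, and these meet only the first $k$ rays. This settles (iv).

\emph{Wiring.} Take finitely many disjoint rays between $L$ and $L'$, together with $L$ and $L'$. Neighbouring rays are joined by infinitely many disjoint paths that avoid the other rays. In the cylinder the same holds cyclically, by Lemma~\ref{drawing}(3). This gives the rungs. By Fact~\ref{ends}(c) we can move the free strands onto any larger set of such rays, and by planarity they keep their order, or cyclic order. Along rungs we can then slide them to any places in this order. In particular we can leave a ray unused where a new strand is to start.

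\emph{Leaving a cell.} Consider a closed half-strip $\Theta$ in the drawing that avoids the sides. Suppose that it contains six disjoint rays from its bottom, the \emph{guards}, and three disjoint paths from its left boundary to its right boundary. Let a node $x$ lie above these paths, between the third and the fourth guard. We claim that the corners of $x$ start disjoint $\eps$-rays in $\Theta$. Take a set with fewer vertices than $x$ has corners. It misses one of the rays from Lemma~\ref{drawing}(2), one left guard, one right guard and one of the three paths. That ray either stays in $\Theta$ or first meets one of these three, and can then be continued to $\eps$ in $\Theta$. So Menger's theorem proves the claim.

By Fact~\ref{ends}(c) the new rays may end on the right guards. They avoid $x$, and their order from left to right is a rotation of the clockwise order at $x$.

\emph{Inserting $q\in\Lambda$ up to rotation.} In the cylinder take many disjoint rays. Some closed sector between two neighbouring rays contains arbitrarily high nodes $x$ with $q\preceq[x]$. Reserve three further rays on each side of the sector as guards, and move the strands to the remaining rays, so that the sector is at the required place. Then apply the claim.

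In the strip we may assume $q\in\Lambda_{k-1}$. Let $a\ge k$ strands lie to the left of the required place. Move the free ones among them to $R_{k+1},\dots,R_a$. Move the other free strands to rays $R'_j$, leaving three such rays between them and $T$ as right guards. Since $\Lambda_{k-1}=\Lambda_{a+3}$, there is a left family $\cN$ of $a+3$ rays with $q\in\Lambda(\cN)$. Its last three rays are the left guards. Move the $a$ left strands, in some order and to the left of $T$, onto its other rays.

Between the outer guards choose $\Theta$ and its three paths beyond everything used so far. For large $n$ take an $n$-variant of $\cN$ and a node $x$ witnessing $q\in\Lambda(\cN,n)$. Let the left strands and the left guards follow this variant. This does not affect the bottom of $\Theta$ or the three paths, so the claim applies. We obtain $q$ with its outputs on the right guards. Further out, move the left strands back to $\cL,R_{k+1},\dots,R_a$, again to the left of $T$.

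They return permuted. Some permutation arises in this way from constructions arbitrarily far out, and we use only such constructions. The movement of the left strands takes place entirely to the left of $T$. So we can repeat it, without inserting anything, until the original order is restored.

\emph{Correcting the rotation.} Before the insertion start two strands, join them by a rung, and insert $q$ between them. As $q$ has at most three outputs, the order is either correct or wrong by moving one outer output to the other end. In the second case join that output to its neighbour in the pair, and use the other member of the pair in its place. Then end the superfluous strands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
By Lemma~\ref{easy} we only have to find a chart at the thick end $\eps$. Take $j$ so large that Lemma~\ref{sections} holds for all $i\ge j$, and that $E=\bigcup_{i\ge j}E_i$ is attached to the rest of $G$ only at $D\cup\partial_j$ and meets the given finite set only in $D$. Apply Fact~\ref{ends}(b) beyond $\partial_j$ with $A=\partial_j$. We get $n$ disjoint rays, whose first vertices include $J_j\cup J'_j$ in the strip, and a separator $S$ on them. Order the rays as in $\partial_j$. Let $U$ be the component of $G-(D\cup S)$ in which $\eps$ lives. The tracks are the vertices of $D$ and the rays from $S$ onwards.

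\emph{The pattern.} A \emph{letter} is a finite block with at most one numbered slot, all of whose fillings are admissible. If it acts on the core, it must contain disjoint paths from its inputs to the corresponding core outputs. List the countably many letters as $\lambda_1,\lambda_2,\dots$, each infinitely often. Let $\Omega$ be the infinite sum with $n$ inputs whose $m$th summand does three things. It starts $2m$ new free strands. It then adds so many complete rows of rungs that any two equally large sets of free strands can be linked in order. Finally it applies $\lambda_m$, to the core or in the middle of the free strands. The pattern $\Omega$ depends only on $n$ and the data defining $\cK$, so there are countably many possibilities.

Every infinite sum of letters and wiring with $n$ inputs has a model in $\Omega$ that preserves slots, types and numbers. We build it summand by summand. Unused letters are passed along the free strands and the paths in the core. Rungs are found in the rows, and starting a strand is a letter. For the next letter we go to a late copy of it, and use the preceding rows to move the free strands to the correct sides.

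\emph{(C1) and (C2).} For each part $A$ of a section $E_i$, $i\ge j$, choose a finite set $X_A$ of vertices. It shall contain the roots of $A$, the vertices of $A$ on our $n$ rays up to $S$, and, if $A$ acts on the core, the $k$ paths through it given by $\cL$ or $\cL'$. The pieces are the sets $U_A=U\cap V(A)\setminus X_A$. They are disjoint non-adjacent sides. The parts without $D$ converge to $\eps$, which gives (C2).

The graph $A[X_A]$, with a slot $N(U_A)$ of type $\age(\side{U_A})$ and any number, is a letter by Lemma~\ref{sections}. Start strands for the vertices of $\partial_j$ that are not among the $n$ first vertices, and then add these letters and the wiring from Lemma~\ref{sections}. Contracting the rays up to $S$ shows that $\side U-\bigcup_AU_A$ is a minor of this sum, with its slots preserved. This gives (C1).

\emph{(C3).} Given $V$, choose initial segments of the tracks whose remaining tails lie in $V$. By Fact~\ref{ends}(c) we can move from these tails, inside $V$ and avoiding the segments, to a good position. The strands arrive permuted by some $\sigma$. Follow the resulting rays from $\partial_j$ until they first meet a much later cut $\partial_l$. They meet it in the order of the good position. So $\sigma$ is a minor of the sum of $E_j,\dots,E_{l-1}$ and some wiring, and $\sigma\in\cK$ by Lemma~\ref{sections}. By Lemma~\ref{realize} we can repeat $\sigma$ until the strands are in good position in their original order.

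Every member of $\age(\Omega)$ is a minor of a word with its outputs forgotten. By Lemma~\ref{realize} it can now be realized inside $V\cup D$, away from the segments.
\end{proof}

\section{Universal graphs}\label{sec:univ}

Universal graphs were first studied for the subgraph relation, where the answers for minor-closed classes are mostly negative. Pach \cite{Pach} showed that no countable planar graph contains all others as subgraphs. Diestel, Halin and Vogler \cite{DHV} proved that $\Forb(K_n)$ has a subgraph-universal element only for $n\le4$. In fact a graph that contains all countable planar graphs as subgraphs has a $K_{\aleph_0}$ minor \cite{HMSTW}.

For the minor relation there is the universal planar graph of \cite{DK}. The results of \cite{Geo} on $K_5$ and $K_{3,3}$ combine it with Wagner's exact descriptions of these two classes. No such description is known for $K_6$. Theorem~\ref{local} replaces it by a local one, and we now put the charts together.

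\subsection{From charts to graphs}

Let $\cO^*$ be the countable set of numbered patterns obtained by gluing finitely many members of $\cO$, along their roots, to a finite graph with distinct roots. These are our finite sums of unbounded sums. Charts may overlap, and we do not try to make them disjoint. Instead we push the contents of each chart close to its point.

\begin{lemma}\label{cover}
Let $G$ be a graph with distinct roots and no $K_{\aleph_0}$ minor. Then $G$ is a minor of a filling of a pattern $\Gamma$ that is absorbed by some $\Omega\in\cO^*$ with $\age(\Omega)\subseteq\age(G)$.
\end{lemma}

\begin{proof}
Choose a chart at each point, avoiding the roots. Finitely many of their sides $U_1,\dots,U_m$, at distinct points $p_1,\dots,p_m$, cover almost all vertices. Otherwise the complements of the sides would lie in a free ultrafilter, whose point would not contain its own side. Let $\Gamma_i$ and $\Omega_i$ be the patterns in (C1).

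By (C2) we can choose disjoint non-adjacent sides $V_i\in p_i$ with $V_i\subseteq U_i$ such that, for all $j\ne i$, the side $V_i$ avoids the tracks of the $j$th chart, and either lies in one piece of $U_j$ or is disjoint from $U_j\cup N(U_j)$. Let $P_i$ be the union of the initial segments that (C3) gives for $V_i$.

To \emph{plant} a graph $B$ at $V_i$ means to delete the vertices of $V_i$ and the edges at $V_i$ that are not in $P_i$, and to glue $B$ to the last vertices of $P_i$. If $\age(B)\subseteq\age(\Omega_i)$, then by (C3) this does not increase the age of $\side{V_i}$.

We define graphs $G_i\subseteq G_i^*$, starting with $G_0=G_0^*=G$. The graph $G_i^*$ will arise from $G$ by planting a filling $B_j$ of $\Gamma_j$ at $V_j$ for each $j\le i$. Let $B_i$ be the graph that has taken the place of $\side{U_i}$ in $G_{i-1}^*$. All changes within it were made inside pieces and did not increase their ages. So $B_i$ is a filling of $\Gamma_i$. Plant a new copy of $B_i$ at $V_i$ to get $G_i^*$. To get $G_i$, delete from $G_{i-1}$ all vertices of the old $B_i$ other than its roots, and add $P_i$ and the new copy. Then $G_i\subseteq G_i^*$, and contracting $P_i$ shows $G_{i-1}\preceq G_i$. Moreover, $G_i$ contains only finitely many vertices of $U_1\cup\dots\cup U_i$.

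Thus $G_m$ is a finite graph with some of the $B_j$ glued to it. Replace these by $\Gamma_j$ to get $\Gamma$, and by $\Omega_j$ to get $\Omega$. Every filling of $\Omega$ is a subgraph of a graph obtained from $G$ by planting fillings of the $\Omega_j$. Hence $\age(\Omega)\subseteq\age(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Enumerate $\cO^*$ as $\Omega^0,\Omega^1,\dots$. Given $\Omega\in\cO^*$, consider each slot, with number $r$ say. If $\Omega^r$ has the right number of roots and its age is contained in the type, glue a copy of $\Omega^r$ to the slot; otherwise leave the slot empty. Repeat this with the new slots, and let $\Omega^\infty$ be the graph obtained after $\omega$ rounds. Induction on the number of rounds, for all $\Omega$ at once, gives $\age(\Omega^\infty)\subseteq\age(\Omega)$. Let $\cU$ consist of $K_{\aleph_0}$ and all unrooted $\Omega^\infty$.

If every finite graph is a minor of $G$, then $K_{\aleph_0}$ is as required. Otherwise take $\Gamma$ and $\Omega$ from Lemma~\ref{cover}. It suffices to show $G\preceq\Omega^\infty$.

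We construct patterns $\Gamma_n$ and fillings $G_n$ of them, with $\Gamma_0=\Gamma$ and $G\preceq G_0\preceq G_1\preceq\cdots$. Given $G_n$, compose the models to a model of $G$ in $G_n$. Choose a finite subgraph $F_n\supseteq F_{n-1}$ of $G_n$ in which it restricts to a model of the graph on the first $n$ vertices of $G$. Let $P$ be the graph in a slot of $\Gamma_n$. Its age is contained in the type, so $P$ excludes a finite minor. Apply Lemma~\ref{cover} to $P-E(F_n)$, with the vertices of $F_n\cap P$ as additional roots. Then put these edges back and forget the additional roots.

We obtain a pattern $\Gamma_P\supseteq F_n\cap P$, absorbed by some $\Omega^r$ with $\age(\Omega^r)\subseteq\age(P)$. Moreover $P$ has a model in a filling of $\Gamma_P$, in which each vertex of $F_n\cap P$ lies in its own branch set. Give the slot the number $r$, and glue $\Gamma_P$ to it. Doing this for all slots defines $\Gamma_{n+1}$ and $G_{n+1}$. Since $F_n\subseteq\Gamma_{n+1}$, the models in the $F_n$ increase to a model of $G$ in $\bigcup_n\Gamma_n$.

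All slots have now been numbered. Absorb $\Gamma$ into $\Omega$. The image of a slot with number $r$ holds a copy of $\Omega^r$ in $\Omega^\infty$, and this copy absorbs the corresponding $\Gamma_P$. Continue in this way. The branch sets that a vertex receives in the various copies are joined through the slots, so together they form a model of $\bigcup_n\Gamma_n$ in $\Omega^\infty$.
\end{proof}

\begin{corollary}\label{cor}
Let $\cF$ be any set of finite graphs.
\begin{enumerate}
\item[(a)] $\Forb(\cF)$ has a countable subset which is cofinal under $\preceq$.
\item[(b)] The class of countable graphs all of whose components lie in $\Forb(\cF)$ has a universal element.
\item[(c)] If the members of $\cF$ are connected, then $\Forb(\cF)$ has a universal element. In particular $\Forb(K_n)$ has one for every $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Membership in $\Forb(\cF)$ depends only on the finite minors. So $\cU\cap\Forb(\cF)$ is cofinal by Theorem~\ref{main}. For (b) take the disjoint union of infinitely many copies of each of its members. If the members of $\cF$ are connected, the class in (b) is $\Forb(\cF)$.
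\end{proof}

\begin{remark}
Part (b) covers the graphs whose components embed in a given closed surface; the orientable case is in \cite{Geo}. Neither hypothesis in (c) can be dropped. Thomassen observed that the graphs embeddable in the torus have no universal element (see \cite{DK}). Nor have the classes obtained by excluding $K_{\aleph_0}$ or the ray \cite{Geo}.
\end{remark}

\section*{Questions and future work}

Corollary~\ref{cor} does not say for which sets $\cF$ of finite, possibly disconnected graphs $\Forb(\cF)$ has a universal element. Is there a criterion in terms of the finite members of the class?

Our construction uses the Graph Minor Theorem without any bounds. Can a universal graph for $\Forb(K_n)$ be computed from $n$? Can it be given a finite recursive description, like that of the universal planar graph?

\end{document}
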